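\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\One}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\occ}{\mathsf n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{Every anyon condensation is realized by a continuous transition}
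\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive the axioms of anyon condensation from local Hamiltonians, and we
realize every condensation as a direct continuous quantum phase transition.
The setting is a lattice of anyons from an arbitrary unitary modular tensor
category, with a frustration-free nearest-neighbour interaction subject to
two conditions on empty sites. The ground states define a commutative
algebra, and the Hamiltonian is gapped if and only if this algebra is
condensable. For any two condensable algebras of one parent phase we give an
explicit path of Hamiltonians joining the two condensed phases. The path is
gapped except at a single point $t=0$, the ground states are continuous
there, and the gap closes as $t^2$ up to a power of $\log(1/|t|)$. The
critical model is the dilute hard-core gas of the condensing anyons, with
dynamical exponent $z=2$. It follows that any two Witt equivalent
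topological orders meet at a continuous transition; for Levin--Wen phases
this takes place in a system of finite spins. If the condensates are
compatible with a generalized gauging, the whole path is symmetric, and
gauging carries it to the path of the transported condensates without
changing its spectrum.}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Anyon condensation is usually described by comparing two gapped phases. One
selects bosons of a parent topological order, makes them part of the vacuum,
and works out which excitations survive \cite{BS}. In categorical terms the
selection is a condensable algebra $B$ in the parent modular tensor category
$\cC$, and the new phase has the anyon theory $\cC_B^{\loc}$
\cite{Kong,DMNO}. The axioms for $B$ come from consistency requirements on
the final phase. They involve no Hamiltonian, and they do not say what
happens between the two phases.

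Wang has extended this algebraic theory to condensations compatible with a
generalized, possibly non-invertible, gauging \cite{Wang}. That paper ends
with a question that its methods leave open: does a given compatible
condensation occur as a continuous transition, and if so, what is the
critical theory? Self-dual Higgs transitions of the toric code are one
motivation \cite{JLZW}.

Earlier work on the dynamics follows three lines. The first perturbs a
string-net Hamiltonian. Certain abelian condensations then reduce to spin
models \cite{BSS}, while non-abelian ones are studied numerically and can be
first order \cite{Schotte}. Christian, Green, Huston and Penneys give a
Levin--Wen model for every connected condensable algebra in a Drinfeld
center and solve it at the two ends of the interpolation \cite{CGHP}. The
second line deforms a ground-state wavefunction \cite{CC,LSP}. It produces
solvable critical states, but a gap away from criticality does not follow,
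and it can fail even when correlations decay exponentially \cite{SKVZ}. The
third studies frustration-free spin systems. It includes the factorizing
line of the XY model \cite{PE,KTM}, its $\mathbb Z_n$ relatives \cite{WKS},
transitions between matrix product states and their gapless limits
\cite{WOVC,Uncle}, and the classification of gapped qubit chains \cite{BG}.

Our construction belongs to the third line, and the toric code shows the
mechanism. Let each site be empty or hold an electric charge $e$. On every
bond, penalize the orthogonal complement of
\begin{equation}
|00\rangle+t^2|ee\rangle,\qquad |e0\rangle+|0e\rangle .
\label{eq:intro-example}
\end{equation}
This is the factorizing line of \cite{PE,KTM}. The two vectors also encode
the multiplication table $e\cdot e=t^2$. For $t\neq0$ this is the electric
condensate, and the model is gapped. At $t=0$ the algebra acquires a
nilpotent element, and the model is a gapless gas of hard-core bosons.

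We show that this link between algebra and spectrum is general. The input is
a triple $(S,u,h)$: an object $S\in\cC$ placed on each site of the square
lattice, an empty state $u$, and a projector $h$ on each bond. We impose two
conditions, which say that empty sites move freely and that a bond ground
state cannot have both sites certainly occupied. The ground states then
define a commutative algebra $B$ (Proposition~\ref{prop:algebra}). If
$B\neq0$, the Hamiltonian is gapped exactly when $B$ is condensable, and it
is then adiabatically connected to the standard commuting-projector model of
the condensed phase (Theorem~\ref{thm:gap}).

Every condensable algebra degenerates to a nilpotent one, and this
degeneration is a phase transition. For condensable algebras $B_+$ and $B_-$,
Theorem~\ref{thm:transition} gives a path $H(t)$, $-1\le t\le1$, between
their condensed phases. Taking $B_-=\One$ gives the condensation of $B_+$
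from the parent. The path is gapped for $t\ne0$, and on large squares its gap
satisfies
\begin{equation}
\frac{c\,t^2}{\log^a(2/|t|)}\;\le\;\gamma(t)\;\le\;C\,t^2 .
\label{eq:intro-gap}
\end{equation}
The order parameter vanishes continuously and the confinement length
diverges. The exponents are the same for all categories and algebras.
Corollary~\ref{cor:witt} applies this to arbitrary Witt equivalent phases.
Theorem~\ref{thm:gauging} shows that the path respects every compatible
gauging, so the question of \cite{Wang} has an affirmative answer for all
compatible condensations.

This is an existence theorem. Our critical point is not Lorentz invariant,
and we do not claim that it is reached by tuning one parameter of a generic
Hamiltonian; see Section~\ref{sec:discussion}.

The gap estimates adapt the overlap method of \cite{FNW,Nach}, in the
recursive form of \cite{KL}, and Knabe's argument \cite{Knabe}. The
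gaplessness proof is a spin-wave argument, related to the observation that
$W$ states force gaplessness \cite{Uncle,GT}.

Section~\ref{sec:setting} defines the models, Section~\ref{sec:gap} states
the gap criterion, and Section~\ref{sec:transition} constructs the
transitions. Section~\ref{sec:examples} gives examples. The proofs for
Sections~\ref{sec:gap} and~\ref{sec:transition} are in
Appendices~\ref{app:gap} and~\ref{app:transition}.

\paragraph{Notation.}
The category $\cC$ is a unitary modular tensor category with braiding
$\sigma$ and spherical trace $\Tr$. Kernels and images are subobjects. The
letters $c,C$ denote positive constants that may change from line to line
and never depend on $t$ or on the size of the system.

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
$S,\ u,\ h$ & site object, empty site, bond projector\\
$H_\Lambda,\ \gamma_\Lambda,\ \gamma_L$ & Hamiltonian and gap on a rectangle; gap on the $L\times L$ square\\
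$B,\ \mu,\ u_B$ & condensate, multiplication, unit\\
$d=\dim B,\ r=\dim\Hom(\One,B)$ & its dimension and number of vacua\\
$\occ_v,\ \hat N$ & occupation of the site $v$; total particle number\\
\bottomrule
\end{tabular}
\end{center}

\section{Anyons on a lattice}\label{sec:setting}

\subsection{Condensable algebras}

Algebras are unital and associative, and $\mu_n:B^{\otimes n}\to B$ is the
iterated product. As in \cite{Wang}, an algebra is \emph{condensable} if it
is nonzero, commutative and separable and has trivial twist. It need not be
connected.

In a unitary category the twist condition follows from the others. More
precisely, a nonzero commutative separable algebra is isomorphic to a direct
sum $B=\bigoplus_{i=1}^rB_i$ of connected algebras with trivial twist, such
that
\begin{equation}
\mu\mu^\dagger=\id,\qquad
(\mu\otimes\id)(\id\otimes\mu^\dagger)=\mu^\dagger\mu,\qquad
u_B^\dagger u_B=d,
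\label{eq:frobenius}
\end{equation}
and $\mu^\dagger u_B$ is a standard duality morphism \cite{GYZ,CGGH}. We
always use this representative of a condensable algebra.

The convolution $x*y=\mu(x\otimes y)\mu^\dagger$ on $\End(B)$ is associative
and commutative, preserves positivity, and has unit $u_Bu_B^\dagger$. By
\eqref{eq:frobenius}, $\id*x$ is a module endomorphism of $B$, hence a scalar
on each $B_i$. With $1_i$ the projector onto $B_i$,
\begin{equation}
\id*x=\sum_{i=1}^r\frac{\Tr(1_ix)}{\dim B_i}\,1_i .
\label{eq:average}
\end{equation}

\subsection{Local operators and Hamiltonians}

Place a fixed object $S$ on every site of $\mathbb Z^2$. A finite set
$\Lambda$ of $n$ sites carries an object $S^\Lambda$. Moving the sites onto a
line identifies $S^\Lambda$ with $S^{\otimes n}$, and two such
identifications differ by a braid. The observables of a rectangle $\Lambda$
form the $C^*$-algebra $\cA_\Lambda=\End(S^\Lambda)$; compare \cite{JNPW}. It
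acts on the Hilbert spaces $\Hom(X,S^\Lambda)$, with inner product
$\Tr(\psi^\dagger\phi)$. For simple $X$ these are the sectors of total charge
$X$.

A morphism $x\in\End(S\otimes S)$ defines an operator $x_b$ on each bond $b$,
conjugate to $x\otimes\id$ by a braid. Operators supported in disjoint discs
commute. The half-twists $\sigma_b$ on the bonds of a rectangle generate its
braid group, because those along a snake path are the Artin generators.

Given a projector $h\in\End(S\otimes S)$, put
$H_\Lambda=\sum_{b\subset\Lambda}h_b$, and let $\gamma_\Lambda$ be its
smallest nonzero eigenvalue in $\cA_\Lambda$. We call the model
\emph{gapped} if $\liminf_L\gamma_L>0$. A \emph{zero-energy state} is a state
on $\bigcup_\Lambda\cA_\Lambda$ that vanishes on every $H_\Lambda$. On a torus
the same local terms act on the state space of $\cC$ with one insertion of
$S$ per site.

For a condensable algebra $B\subset S$, the \emph{fixed-point model} has
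$h=\id-\mu^\dagger\mu$, with $\mu^\dagger\mu$ extended by zero outside
$B\otimes B$. Its terms commute by \eqref{eq:frobenius}. This is the standard
lattice description of the condensed phase $\cC_B^{\loc}$ \cite{CGHP}. For
$B=\One$ all sites are empty and it describes the parent phase.

\subsection{Bose interactions}

\begin{definition}[Bose interaction]\label{def:bose}
A Bose interaction consists of an object $S$, a nonzero morphism
$u:\One\to S$, and a projector $h\in\End(S\otimes S)$, such that
\begin{enumerate}[label=(\alph*)]
\item $u^\dagger\otimes\id$ and $\id\otimes u^\dagger$ agree on $\ker h$;
\item this common morphism $\ker h\to S$ is injective.
\end{enumerate}
\end{definition}

Condition (a) says that in a bond ground state an empty site can be moved to
the other end at no cost. Condition (b) says that every bond ground state has
a nonzero amplitude for an empty site. Nothing is assumed about the
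statistics of $S$.

The basic example is the \emph{hard-core gas}. Write $S=\One\oplus S^0$, let
$u$ be the inclusion of $\One$, let $\occ$ project onto $S^0$, and let
$T_{vw}$ move a particle from $w$ to an empty site $v$. On the bond $vw$,
\begin{equation}
h^{\rm gas}=\tfrac12\bigl(\occ_v+\occ_w-T_{vw}-T_{wv}\bigr).
\label{eq:gas}
\end{equation}
Its kernel consists of $|00\rangle$ and the vectors $|x0\rangle+|0x\rangle$
with $x$ in $S^0$.

Every projector $h$ close enough to $h^{\rm gas}$ and commuting with
$\sigma_{S,S}$ is also a Bose interaction. Indeed, (b) is an open condition.
The restriction of $\sigma_{S,S}$ to $\ker h$ is close to the identity and
has spectrum in a fixed finite set, so it is the identity. This gives (a).

\section{The condensate algebra and the gap}\label{sec:gap}

\subsection{The algebra of ground states}

The interaction contains no algebra at the outset. One appears in the ground
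states of large regions.

\begin{proposition}[Condensate algebra]\label{prop:algebra}
A Bose interaction determines a commutative algebra $B\in\cC$, possibly zero,
and a surjection $\pi:S\to B$ with $\pi u=u_B$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On a rectangle with both sides at least $3$, every vector of
$\ker H_\Lambda$ is fixed by all braids.
\item If moreover the number $n$ of sites is large enough, then
$\ker H_\Lambda=\im(\mu_n\pi^{\otimes n})^\dagger\simeq B$.
\item $\im(\mu\pi^{\otimes2})^\dagger\subset\ker h$.
\end{enumerate}
Every nonzero commutative algebra occurs, with $S=B$ and
$\ker h=\im\mu^\dagger$.
\end{proposition}

We call $B$ the \emph{condensate algebra}. Its product expresses the ground
space of a region inside those of its parts. Commutativity comes from the
second dimension: two empty sites on a plaquette are enough to exchange the
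other two. This is a lattice form of the Eckmann--Hilton argument \cite{EH}.

\subsection{The gap criterion}

The remaining axiom, separability, is equivalent to the spectral gap.

\begin{theorem}[Gap criterion]\label{thm:gap}
For a Bose interaction with condensate algebra $B$, exactly one of the
following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B=0$, and large squares have no zero-energy vector.
\item $B$ is nonzero and not condensable, and
$\gamma_L\le1-\cos(\pi/L)$ for all $L\ge3$.
\item $B$ is condensable, and the model is gapped, both on squares and on
large tori. It has exactly $r$ extremal zero-energy states. A uniformly
gapped path of nearest-neighbour Hamiltonians joins it to the fixed-point
model of $B$.
\end{enumerate}
\end{theorem}

In case (ii), a nilpotent part of $B$ behaves as a particle at zero momentum,
and giving it a small momentum costs little energy. In case (iii), a large
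block in its ground state behaves as a single site of the fixed-point model,
up to an error exponentially small in its area. The proofs are in
Appendix~\ref{app:gap}.

\section{Continuous transitions}\label{sec:transition}

\subsection{The path}

Let $B=\One\oplus B^0$ be condensable, with $B^0=\ker u_B^\dagger$, and put
$M_t=(\id-\occ)+t\,\occ$ on $B$. Rescaling the condensing anyons gives a new
coproduct,
\begin{equation}
\Delta_t=(M_t\otimes M_t)\,\mu^\dagger M_t^{-1},\qquad 0<t\le1 .
\label{eq:Delta}
\end{equation}
It is polynomial in $t$. Explicitly, for $x$ in $B^0$,
\begin{equation}
\begin{aligned}
\sqrt d\,\Delta_t|0\rangle&=|00\rangle+t^2\sqrt{d-1}\;\epsilon,\\
\sqrt d\,\Delta_t|x\rangle&=|x0\rangle+|0x\rangle+t\sqrt{d-2}\;\chi(x).
\end{aligned}
\label{eq:explicit}
\end{equation}
Here $\epsilon:\One\to B^0\otimes B^0$ creates a pair and
$\chi:B^0\to B^0\otimes B^0$ splits a particle. Each is an isometry whenever
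its coefficient is nonzero. The coefficients follow from
$\occ*\occ=(1-2/d)\,\id+(\id-\occ)/d$.

For every $t\in[0,1]$, the adjoint $\Delta_t^\dagger$ is a commutative
multiplication with unit $u_B$. For $t>0$ the resulting algebra is isomorphic
to $B$. At $t=0$ the summand $B^0$ squares to zero.

Now take condensable algebras $B_\pm=\One\oplus B_\pm^0$, not both equal to
$\One$, and set $S=\One\oplus B_+^0\oplus B_-^0$. Let $\hat N_\pm$ count the
particles of each species. For $t\ge0$, let $h(t)$ be the projector whose
kernel is the sum of $\im\Delta_t$, formed from $B_+$, and the vectors
$|x0\rangle+|0x\rangle$ with $x$ in $B_-^0$. For $t\le0$, exchange $+$ and $-$
and use $|t|$. The two definitions agree at $t=0$, where $h(0)=h^{\rm gas}$.
The path is
\begin{equation}
H_\Lambda(t)=\sum_{b\subset\Lambda}h_b(t)+
\begin{cases}t^2\hat N_-,&t\ge0,\\ t^2\hat N_+,&t\le0.\end{cases}
\label{eq:path}
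\end{equation}
It is translation invariant, has nearest-neighbour range, and is Lipschitz in
$t$.

\subsection{Critical behaviour}

For $t\neq0$, write $B$ for $B_+$ or $B_-$ according to the sign of $t$, and
put
\begin{equation}
\lambda=\frac{1-t^2}{1+(d-1)t^2},\qquad
\rho=\frac{(d-1)t^2}{1+(d-1)t^2}.
\label{eq:lambda-rho}
\end{equation}

\begin{theorem}[Continuous transition]\label{thm:transition}
There are constants $c,C,a>0$, depending only on $B_\pm$, such that the
following hold for all $L\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A uniformly gapped path joins $H(\pm1)$ to the fixed-point model of
$B_\pm$.
\item For $t\ne0$,
\begin{equation}
\frac{c\,t^2}{\log^a(2/|t|)}\le\gamma_L(t)\le C\,(t^2+L^{-2}).
\label{eq:gap-bounds}
\end{equation}
On all sufficiently large tori the lower bound holds, and the gap is at most
$Ct^2$ if $B\ne\One$.
\item $H(0)$ is the hard-core gas, and
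$c/(L^2\log L)\le\gamma_L(0)\le C/L^2$. Its only zero-energy state is the
empty one.
\item For $t\ne0$ there are exactly $r$ extremal zero-energy states. Each
satisfies
\begin{equation}
\langle\occ_v\rangle=\rho,\qquad\langle T_{vw}\rangle=\rho(1-\rho),
\label{eq:order}
\end{equation}
where $T_{vw}$ transports a particle along any arc between any two distinct
sites. All of them converge to the empty state as $t\to0$.
\item If $B_+$ and $B_-$ are connected, then in the sector of trivial total
charge the ground state on the square is unique for every $t\in[-1,1]$, and
the gap is at least $cL^{-2}\log^{-a}L$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) say that the transition is direct: each half of the path
stays in one gapped phase. Parts (iii) and (iv) say that it is continuous,
with no coexistence of phases at $t=0$. The second identity in
\eqref{eq:order} is off-diagonal long-range order of the condensing anyons.
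Part (v) excludes the exponentially narrow avoided crossing typical of a
first-order transition.

The diverging length is visible in Wilson loops. Let $W_x$ be a loop of the
anyon $x$ around a rectangle with $n$ sites, and let $s_{x,B}$ be the value of
the Hopf link labelled by $x$ and $B$. In the mixture of the $r$ vacua with
weights $\dim B_i/d$,
\begin{equation}
\langle W_x\rangle=\lambda^n\dim x+(1-\lambda^n)\,\frac{s_{x,B}}{d}.
\label{eq:wilson}
\end{equation}
When $s_{x,B}=0$, as for the flux in the electric condensation of the toric
code, this is an exact area law $e^{-n/\xi^2}$ with
$\xi\sim1/(\sqrt d\,|t|)$.

Thus the density scales as $\xi^{-2}$, and so does the gap up to logarithms.
In terms of the chemical potential $t^2$, these are the exponents $z=2$ and
$\nu=1/2$ of the dilute Bose gas \cite{FH}.

\subsection{Witt equivalent phases and spin systems}

When $\cC=Z(\cF)$ is the center of a unitary fusion category, the anyon
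lattice is the low-energy subspace of an ordinary spin system. The
construction of \cite{CGHP} attaches to each vertex of the Levin--Wen model a
leg labelled by a fixed object of $\cC$, which we take to be $S$. The
Levin--Wen terms are commuting projectors, and their common ground space is
the state space with one $S$ per site \cite{Kirillov,CGHP}. Morphisms on
neighbouring legs act by local operators that commute with these terms.

Add the Levin--Wen terms to \eqref{eq:path}. A state violating one of them
has energy at least $1$. On a torus, the spectrum of the spin system below
$1$ is therefore that of $H(t)$.

\begin{corollary}[Adjacency of phases]\label{cor:witt}
Any two inequivalent, Witt equivalent unitary modular tensor categories
$\cC_\pm$ occur as the two sides of a transition as in
Theorem~\ref{thm:transition}. If both are Drinfeld centers of unitary fusion
categories, the path is realized by translation-invariant finite-range
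Hamiltonians of finite spins.
\end{corollary}

\begin{proof}
Witt equivalence gives a Lagrangian algebra in
$\cC_+\boxtimes\cC_-^{\rm rev}$ \cite{DMNO}. In the parent
$\cC=\cC_+\boxtimes\cC_-^{\rm rev}\boxtimes\cC_-$, let $B_-$ be this algebra,
and let $B_+$ be the canonical Lagrangian algebra of the last two factors.
Then $\cC_{B_\pm}^{\loc}\simeq\cC_\pm$. If $\cC_\pm$ are centers of unitary
fusion categories, so is $\cC$.
\end{proof}

\subsection{Compatibility with gauging}

We recall what we need from \cite{Wang}. A connected separable operation $K$
has a unitary fusion category $\cK$ of wall excitations and a gauged phase
$\cZ$. Faithful unitary tensor functors $\iota:\cC\to\cK$ and $q:\cZ\to\cK$
bring the anyons of either side to the wall. A \emph{crossing} of $S\in\cC$ is
specified by an object $S_K\in\cZ$ and a unitary identification
$q(S_K)\simeq\iota(S)$; the half-braiding of $S_K$ then moves $S$ past wall
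excitations. Compatible condensations $(B,\tau)$ correspond to unitary
algebra isomorphisms $q(B_K)\simeq\iota(B)$ with $B_K\in\cZ$ condensable
\cite[Theorem~3.4]{Wang}.

Given a crossing of $S$, call a morphism $f$ between tensor powers of $S$
\emph{symmetric} if $\iota(f)$ commutes with the crossing. Equivalently,
$\iota(f)=q(f_K)$ for a unique morphism $f_K$ of $\cZ$, the gauged operator.

\begin{theorem}[Gauging the transition]\label{thm:gauging}
Fix a connected separable operation $K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $(S,u,h)$ be a Bose interaction with $u$ and $h$ symmetric. Then
$(S_K,u_K,h_K)$ is a Bose interaction in $\cZ$. On every rectangle the two
Hamiltonians have the same set of eigenvalues.
\item If these models are frustration-free and gapped, their condensate
algebras are $B$ and $B_K$ for a compatible condensation $(B,\tau)$.
\item Conversely, let $(B_\pm,\tau_\pm)$ be compatible. Then $H(t)$ is
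symmetric for all $t$, and its gauged version is the path \eqref{eq:path}
for $(B_\pm)_K$, again with the same eigenvalues.
\end{enumerate}
\end{theorem}

Taking $B_-=\One$, the two condensation arrows in the commuting square of
\cite[Theorem~3.3]{Wang} become continuous transitions, and gauging
identifies them at every value of $t$. For a datum of complete Higgs type,
the gauged path leads directly from $\cZ$ to the trivial phase.

\section{Examples}\label{sec:examples}

\subsection{The self-dual Higgs transition}

In the toric code take $B_+=(\One\oplus e)\oplus(\One\oplus m)$ and
$B_-=\One$, with the electric--magnetic duality exchanging the two summands.
Here $d=4$, $r=2$ and $B_+^0=\One\oplus e\oplus m$. The neutral channel of
$B_+^0$ is the order parameter that is odd under duality.

The path is self-dual throughout. It leads from the toric code to a trivial
phase with two vacua that break the duality, and the density is
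$\rho=3t^2/(1+3t^2)$. Gauging the duality turns it into a continuous
transition from the gauged theory to a single trivial vacuum.

\subsection{The $S_3/\mathbb Z_2$ operation}

For the $S_3/\mathbb Z_2$ gauging of the toric code, the algebra
$B=(\One\oplus e)^{\oplus3}$ has two inequivalent crossings
\cite[Section~5.3]{Wang}. The Hamiltonian \eqref{eq:path} depends only on $B$,
so it is symmetric for both. One gauging gives a continuous transition from
$S_3$ gauge theory to the trivial phase. The other gives a continuous
transition from $S_3$ gauge theory to a phase with three vacua, each with
$\mathbb Z_3$ gauge order. The two transitions have the same eigenvalues on
every rectangle.

\subsection{A condensation without a gauge group}

In the doubled Fibonacci phase take the Lagrangian algebra
$B=\One\oplus\mathsf f\bar{\mathsf f}$, of dimension $1+\varphi^2$, where
$\varphi$ is the golden ratio. The pair and splitting amplitudes in
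\eqref{eq:explicit} are $\varphi t^2$ and $\sqrt\varphi\,t$. This gives a
direct continuous transition from the Fibonacci string-net to the trivial
phase, in a system of finite spins.

\subsection{Fermions}

Let $S=\One\oplus f$ with $f$ a fermion of order two, and replace $e$ by $f$
in \eqref{eq:intro-example}. This is still a Bose interaction. For $t\ne0$
the relations $f\cdot f=t^2$ and $f\cdot f=-f\cdot f$ force $B=0$, so the
model is frustrated. At $t=0$ the algebra is nilpotent and the model is
gapless. These are cases (i) and (ii) of Theorem~\ref{thm:gap}.

\section{Discussion}\label{sec:discussion}

Within Bose interactions, each axiom of a condensable algebra has a dynamical
source. The product comes from frustration-freeness, commutativity from the
second dimension, and separability from the gap. Approaching the boundary of
the set of separable algebras closes the gap, and every condensable algebra
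reaches that boundary at the hard-core gas.

\paragraph{The nature of the critical point.}
Along our path the pair and splitting amplitudes are tuned together, and the
couplings have a kink at $t=0$. A change of parameter makes the path smooth,
though not analytic. We expect the gas to be a multicritical point. The
theorems show that neither fusion rules, braiding, nor a compatible
non-invertible symmetry can forbid a direct continuous transition. They do
not decide which condensations admit a stable transition of codimension one,
or a Lorentz invariant one. Frustration-free models cannot address the
second question, since their critical finite-size gaps close at least as fast
as $L^{-2}$ \cite{GM}.

\paragraph{Logarithms.}
Two is the upper critical dimension of the dilute Bose gas \cite{FH}, so a
logarithm in \eqref{eq:gap-bounds} is to be expected. The analogy with
branching and coalescing particle systems \cite{HMT} suggests that the gap on
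a condensed side is of order $t^2/\log(1/|t|)$. We have not determined the
power of the logarithm.

\paragraph{Other interactions.}
Case (i) of Theorem~\ref{thm:gap} says only that the model is frustrated.
Frustrated anyon gases can form other gapped phases, such as quantum Hall
states of anyons, which need not be described by a condensable algebra in
$\cC$.

\appendix

\section{Proofs for Section 3}\label{app:gap}

\subsection{The condensate algebra}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
\emph{Braid invariance.}
Let $H_\Lambda\psi=0$. Write $u_z^\dagger$ for the map that removes the site
$z$ by applying $u^\dagger$ to it. For a bond $zz'$, condition (a) says that
sliding the site at $z$ to $z'$ turns $u_{z'}^\dagger\psi$ into
$u_z^\dagger\psi$. This remains true after other sites are removed.

Fix a bond $vw$ and a plaquette with corners $v,w,y,z$ in cyclic order.
Starting from $\psi'=u_y^\dagger u_z^\dagger\psi$, perform the slides
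\[
w\to y,\qquad v\to w,\qquad y\to z,\qquad z\to v .
\]
Each moves a site into a vacancy. At the end the vacancies are again $y$ and
$z$, so the result is $\psi'$. The composite motion exchanges $v$ and $w$
inside the plaquette, so it equals $\sigma_{vw}^{\pm1}$. Hence
$\phi=\sigma_{vw}\psi-\psi$ satisfies $u_y^\dagger u_z^\dagger\phi=0$.

The vector $\phi$ is annihilated by $h_b$ for every bond $b$ disjoint from
$vw$. Since both sides of $\Lambda$ are at least $3$, one of $y,z$, say $z$,
has a neighbour $z'\in\Lambda$ outside the plaquette. Condition (b) on the
bond $zz'$ gives $u_y^\dagger\phi=0$. Condition (b) on the bond $yz$ then
gives $\phi=0$. The $\sigma_b$ generate the braid group, which proves (i).

\emph{The algebra.}
Put $G_1=S$. For $n\ge2$, let $G_n$ be the largest subobject of
$S^{\otimes n}$ that is fixed by all braids and annihilated by $h\otimes\id$.
Every $h_b$ is conjugate to $h\otimes\id$ by a braid. So (i) gives
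$\ker H_\Lambda=G_n$ when both sides of $\Lambda$ are at least $3$.

We have $G_{k+l}\subset G_k\otimes G_l$. The adjoints of these inclusions
define an associative product on $\bigoplus_{n\ge1}G_n$, and braid invariance
makes it commutative. Multiplication by $u$ is adjoint to
$\id\otimes u^\dagger:G_{n+1}\to G_n$, which is injective by (b). Thus
\[
S=G_1\longrightarrow G_2\longrightarrow G_3\longrightarrow\cdots
\]
is a sequence of surjections. Since $S$ has finite length, they are
eventually isomorphisms.

Let $B$ be the direct limit and $\pi:S\to B$ the canonical surjection. The
product descends to $B$, with unit $\pi u$. The morphism
$\mu_n\pi^{\otimes n}$ is the projection onto $G_n$ followed by the canonical
map $G_n\to B$, which is invertible for large $n$. This proves (ii), and the
case $n=2$ proves (iii).

\emph{Interactions defined by an algebra.}
Let $B$ be any commutative algebra, let $M:B\to S$ be injective, and let
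$\ker h=\im\bigl(M^{\otimes2}\mu^\dagger\bigr)$. The braiding is the identity
on $\ker h$, so ground states are braid invariant on every rectangle. In a
unital algebra, $\ker\mu_n$ is the sum of the kernels of $\mu$ on adjacent
factors. Taking adjoints gives, for every rectangle with $n\ge2$ sites,
\begin{equation}
\ker H_\Lambda=\im\bigl(M^{\otimes n}\mu_n^\dagger\bigr).
\label{eq:algebra-kernel}
\end{equation}
For $S=B$, $M=\id$ and $u=u_B$, the unit axiom gives (a) and (b), and the
condensate algebra is $B$.
\end{proof}

\subsection{Non-separable algebras are gapless}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
The algebra $B$ is nonzero and not separable. In a fusion category over
$\mathbb C$, an algebra without nonzero nilpotent ideals is semisimple
\cite{CST} and hence separable \cite{KZ}. So the largest nilpotent ideal
$\mathfrak r$ of $B$ is nonzero, and $A=B/\mathfrak r$ is separable.

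A square-zero extension of a separable algebra splits \cite{AMS}. Therefore
$B/\mathfrak r^2=A\oplus I$, where $A$ is a unital subalgebra and
$I=\mathfrak r/\mathfrak r^2\ne0$ is an ideal with $I^2=0$. Let
$\pi_0:S\to A$ and $\pi_1:S\to I$ be the components of $\pi$. Then
$\pi_1\ne0$ and $\pi_1u=0$.

For each site $v$, let $\phi_v:S^\Lambda\to I$ apply $\pi_1$ at $v$ and
$\pi_0$ elsewhere, and then multiply. Put $\psi_v=\phi_v^\dagger$. These
vectors have three properties.
\begin{itemize}
\item Braids permute the $\psi_v$ as they permute the sites, because
$A\oplus I$ is commutative.
\item For a bond $b=vw$ we have $h_b\psi_z=0$ for $z\notin b$, and
$h_b(\psi_v+\psi_w)=0$. Indeed, on $b$ the maps $\phi_z$ and $\phi_v+\phi_w$
factor through the $A$- and $I$-components of $\mu\pi^{\otimes2}$, so
Proposition~\ref{prop:algebra}(iii) applies.
\item For $v\ne w$, the number $\kappa=\frac12\|\psi_v-\psi_w\|^2$ is
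independent of $v,w$ and positive. Inserting $u$ at all sites except $v$
turns $\phi_v$ into $\pi_1$ and $\phi_w$ into $0$.
\end{itemize}

Let $f$ be a real function on $\Lambda$ with $\sum_vf(v)=0$, and put
$\Psi=\sum_vf(v)\psi_v$. Ground states are braid invariant, so they have the
same inner product with every $\psi_v$ and are orthogonal to $\Psi$.
Moreover,
\[
\|\Psi\|^2=\kappa\sum_vf(v)^2,\qquad
h_b\Psi=\tfrac12\bigl(f(v)-f(w)\bigr)\,h_b(\psi_v-\psi_w).
\]
Hence
\[
\gamma_\Lambda\le\frac{\sum_{vw}(f(v)-f(w))^2}{2\sum_vf(v)^2}.
\]
The lowest nonconstant mode of the graph Laplacian on the square gives
$1-\cos(\pi/L)$.
\end{proof}

\subsection{Overlaps of ground spaces}

Let $B$ be condensable and let $M:B\to S$ be injective. Put
\begin{equation}
J_n=M^{\otimes n}\mu_n^\dagger,\qquad Q=M^\dagger M,\qquad
Q_n=J_n^\dagger J_n=Q^{*n},
\label{eq:Jn}
\end{equation}
and let $P_n$ project onto $\im J_n$. Then
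$J_{k+l}=(J_k\otimes J_l)\mu^\dagger$. Each $J_n$ is fixed by all braids, so
the identification of $S^\Lambda$ with $S^{\otimes n}$ is immaterial.

Rescaling $M$ by a positive number on each $B_i$ does not change $P_n$. By
\eqref{eq:average}, we may therefore assume $\id*Q=\id$.

\begin{lemma}\label{lem:flow}
There are $C$ and $\xi$, locally uniform in $M$, with
$\|Q_n-\id\|\le Ce^{-n/\xi^2}$.
\end{lemma}

\begin{proof}
Choose $0<p<1$ with $Q\ge p\,\id$, and write $Q=p\,\id+(1-p)Q'$. Then
$Q'\ge0$ and $\id*Q'=\id$. Expanding the convolution power gives
\[
Q_n=\bigl(1-(1-p)^n\bigr)\id+(1-p)^n\,Q'^{*n}.
\]
The map $x\mapsto x*Q'$ is positive and unital, so
$0\le Q'^{*n}\le\|Q'\|\,\id$.
\end{proof}

For three consecutive blocks of $n_1,n_2,n_3$ sites, define
\[
\delta(n_1,n_2,n_3)=
\bigl\|(P_{n_1+n_2}\otimes\id)(\id\otimes P_{n_2+n_3})-P_{n_1+n_2+n_3}\bigr\|.
\]

\begin{lemma}\label{lem:overlap}
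Let $A=Q_{n_1}^{1/2}\otimes Q_{n_2}^{1/2}\otimes Q_{n_3}^{1/2}$, and consider
the subobjects $E=A\,\im(\mu^\dagger\otimes\id)$ and
$F=A\,\im(\id\otimes\mu^\dagger)$ of $B^{\otimes3}$. With $p_E$ the projector
onto $E$, and similarly for the others,
\begin{equation}
\delta(n_1,n_2,n_3)=\|p_Ep_F-p_{E\cap F}\|\le C\max_i\|Q_{n_i}-\id\|.
\label{eq:overlap}
\end{equation}
\end{lemma}

\begin{proof}
Since $P_{k+l}\le P_k\otimes P_l$, the product in the definition of $\delta$
equals $(P_{n_1+n_2}\otimes P_{n_3})(P_{n_1}\otimes P_{n_2+n_3})$. The
isometry $(J_{n_1}\otimes J_{n_2}\otimes J_{n_3})A^{-1}$ carries $p_E$ and
$p_F$ to these two factors. It carries the projector onto
$E\cap F=A\,\im\mu_3^\dagger$ to $P_{n_1+n_2+n_3}$. This proves the equality.

For $A=\id$, the relations \eqref{eq:frobenius} give $p_Ep_F=p_{E\cap F}$.
Applying $A$ to a subobject changes its projector by $O(\|A-\id\|)$, which
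proves the inequality.
\end{proof}

\subsection{From overlaps to the gap}

Let $\cR$ be the set of rectangles with at least two sites and aspect ratio
at most $4$. Suppose that $H_\Lambda$ has ground projector $P_n$ for every
$\Lambda\in\cR$ with $n\ge n_0$ sites. Let $g(x)$ be the minimum of
$\gamma_\Lambda$ over the rectangles of $\cR$ with at most $x$ sites, and put
$x_0=\max(576,3n_0)$. The following recursion is that of \cite{KL}.

\begin{lemma}\label{lem:recursion}
Let $x\ge x_0$ and let $k$ be an integer with $1\le k\le\sqrt x/8$. Suppose
$\delta(n_1,n_2,n_3)\le\delta$ whenever $n=n_1+n_2+n_3>x$, $n_1,n_3\ge n/3$
and $n_2\ge n/8k$. Then
\begin{equation}
g(3x/2)\ge\frac{1-\delta}{1+1/k}\,g(x).
\label{eq:recursion}
\end{equation}
If $\delta(n_1,n_2,n_3)\le C_0e^{-\min_in_i/\xi^2}$ for all triples, with
$\xi\ge16$, then
\begin{equation}
\inf_xg(x)\ge\tfrac12\,g\bigl(\max(x_0,C_1\xi^2)\bigr),
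\label{eq:bulk}
\end{equation}
where $C_1$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $\Lambda\in\cR$ have $n\in(x,3x/2]$ sites. Its long side has length
$\ell\ge\sqrt x\ge24$. The middle third contains at least $\ell/4$ complete
columns, and hence $k$ disjoint strips of width at least $\ell/8k$.

Each strip $\Lambda_2$ divides $\Lambda$ into $\Lambda_1,\Lambda_2,\Lambda_3$.
The rectangles $\Lambda'=\Lambda_1\cup\Lambda_2$ and
$\Lambda''=\Lambda_2\cup\Lambda_3$ lie in $\cR$ and have between $n/3$ and $x$
sites. Let $P',P''$ be their ground projectors. Two projectors satisfy
\[
(1-P')+(1-P'')\ge\bigl(1-\|P'P''-P'\wedge P''\|\bigr)(1-P'\wedge P'')
\]
\cite[Lemma~6.3]{FNW}. Therefore
\[
H_\Lambda+H_{\Lambda_2}=H_{\Lambda'}+H_{\Lambda''}
\ge g(x)(1-\delta)(1-P_n).
\]
Sum over the strips and use $\sum H_{\Lambda_2}\le H_\Lambda$. This gives
\eqref{eq:recursion}.

For the second claim, put $y=x/\xi^2\ge1$ and $k=\lceil\sqrt y\,\rceil$. Then
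$k\le2\sqrt y\le\sqrt x/8$, and we may take $\delta=C_0e^{-\sqrt y/16}$. Apply
\eqref{eq:recursion} along a sequence in which $y$ grows by the factor $3/2$.
The product of the resulting factors is at least $1/2$ if the initial $y$
exceeds a constant $C_1$.
\end{proof}

\begin{lemma}\label{lem:torus}
Suppose $\gamma_\ell\ge\gamma$ for some $\ell\ge\max(3,100/\gamma)$. On a
torus of side greater than $2\ell$, the Hamiltonian $H$ has no spectrum in
$(0,\gamma/2)$.
\end{lemma}

\begin{proof}
We follow \cite{Knabe}. Summing over the translates $\Lambda$ of the
$\ell\times\ell$ square gives $\sum_\Lambda H_\Lambda^2\ge\gamma\ell(\ell-1)H$.
Also $\sum_\Lambda H_\Lambda^2=\sum_{b,b'}k_{bb'}h_bh_{b'}$, where
$k_{bb'}\le\ell^2$, and $k_{bb'}\ge\ell^2-2\ell$ when $b$ and $b'$ meet.

Equal or disjoint bonds have $h_bh_{b'}\ge0$. Each bond meets six others, and
for these $h_bh_{b'}+h_{b'}h_b\ge-(h_b+h_{b'})$. Hence
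$\ell^2H^2\ge\sum_\Lambda H_\Lambda^2-12\ell H$. It follows that
\[
H^2\ge\bigl(\gamma(1-1/\ell)-12/\ell\bigr)H\ge\tfrac12\gamma H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(i) and (iii)]
Case (i) is immediate from Proposition~\ref{prop:algebra}(ii). Let $B$ be
condensable, and take $M=\pi^\dagger$. The ground projector is $P_n$ on large
rectangles of $\cR$. Lemmas~\ref{lem:flow} and~\ref{lem:overlap} give the
hypothesis of \eqref{eq:bulk}. The right side of \eqref{eq:bulk} is a minimum
of finitely many positive numbers. So the model is gapped, and
Lemma~\ref{lem:torus} covers tori.

\emph{Zero-energy states.}
Let $O$ be an observable on a rectangle of $n$ sites, inside a larger one of
$n+k$ sites. Then
\[
J_{n+k}^\dagger(O\otimes\id)J_{n+k}=(J_n^\dagger OJ_n)*Q_k .
\]
A zero-energy state restricts on the larger rectangle to a state supported on
$\im J_{n+k}$. As $k\to\infty$, both $Q_k$ and $Q_{n+k}$ tend to $\id$. By
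\eqref{eq:average}, the zero-energy states are exactly the mixtures of
\begin{equation}
\omega_i(O)=\frac{\Tr(1_i\,J_n^\dagger OJ_n)}{\dim B_i},\qquad i=1,\dots,r .
\label{eq:vacua}
\end{equation}
A one-site operator $O$ with $M^\dagger OM=1_j$ has $\omega_i(O)=\delta_{ij}$.
So these $r$ states are affinely independent.

\emph{The path.}
Put $M^{(s)}=MQ^{-s/2}$ for $0\le s\le1$, and let $h^{(s)}$ be the projector
with kernel $\im\bigl((M^{(s)})^{\otimes2}\mu^\dagger\bigr)$. By
Proposition~\ref{prop:algebra}(iii), $h^{(0)}\ge h$. By
\eqref{eq:algebra-kernel}, the two have the same ground spaces on large
squares. Linear interpolation from $h$ to $h^{(0)}$ therefore cannot lower the
gap.

Next let $s$ run from $0$ to $1$. The constants of Lemma~\ref{lem:flow} are
uniform in $s$. On each fixed rectangle the kernel has constant rank by
\eqref{eq:algebra-kernel}, so its gap is continuous in $s$. Thus
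\eqref{eq:bulk} gives a uniform gap. Finally $M^{(1)}$ is an isometry, so
$h^{(1)}$ is the fixed-point model.
\end{proof}

\section{Proofs for Section 4}\label{app:transition}

By symmetry we take $t\ge0$ and $B=B_+$. The operator $\hat N_-$ commutes with
$H(t)$, and $H(t)\ge t^2$ wherever $\hat N_-\ge1$. On $\hat N_-=0$ the
Hamiltonian is that of the \emph{one-species model}, with $S=B$ and
$\ker h(t)=\im\Delta_t$.

By \eqref{eq:algebra-kernel}, the ground space of the one-species model is
isomorphic to $B$ on every rectangle and for every $t\in[0,1]$. If $B=\One$,
then $H(t)=H(0)+t^2\hat N$, whose gap on rectangles is exactly $t^2$ for
$t>0$. So in proving \eqref{eq:gap-bounds} we may assume $B\ne\One$, that is,
$d\ge2$.

\subsection{Ground states}

For $t>0$ the ground space of the one-species model is $\im J_n$, with $M$
proportional to $M_t$. Normalize $M$ so that
\[
Q=\frac{d}{1+(d-1)t^2}\,M_t^2=(1-\lambda)\,\id+\lambda\,u_Bu_B^\dagger .
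\]
Then $\id*Q=\id$. Since $u_Bu_B^\dagger$ is the unit of the convolution,
\begin{equation}
Q_n=(1-\lambda^n)\,\id+\lambda^n\,u_Bu_B^\dagger .
\label{eq:exact}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:transition}(i) and (iv), and of \eqref{eq:wilson}]
On $\hat N_-=0$, the Hamiltonian $H(1)$ agrees with the fixed-point model of
$B_+\subset S$. On $\hat N_-\ge1$ both are at least $1$. Linear interpolation
between them proves (i).

For $t>0$ the extremal zero-energy states are those in \eqref{eq:vacua}. We
have
\[
Q\occ=(1-\lambda)\,\occ,\qquad Q(\id-\occ)=(1-\rho)\,u_Bu_B^\dagger,\qquad
\frac{\Tr(1_i\occ)}{\dim B_i}=1-\frac1d .
\]
Therefore $\omega_i(\occ_v)=(1-\lambda)(1-1/d)=\rho$ and
$\omega_i\bigl((1-\occ_v)\occ_w\bigr)=(1-\rho)\rho$.

The operator $T_{vw}$ is the product of the half-twist along the chosen arc
and $(1-\occ_v)\occ_w$. Half-twists fix ground states, which proves
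\eqref{eq:order}. As $t\to0$ we have $\rho\to0$, so the states converge to the
empty one.

Finally, $W_x$ depends only on the total charge inside the loop, so
$J_n^\dagger W_xJ_n=Q_nW_x$. Take the trace, divide by $d$, and use
\eqref{eq:exact}. This gives \eqref{eq:wilson}.
\end{proof}

\subsection{Small rectangles}

The next lemma applies to both the full and the one-species model. Let
$\Lambda\in\cR$ have $n$ sites, and let $\Pi$ be the ground projector of the
gas $H_\Lambda(0)$.

\begin{lemma}\label{lem:small}
There are $c,c_1>0$ such that, if $t^2\le c_1/(n\log n)$, every $\psi$ with
$\Pi\psi=0$ satisfies
\[
\langle\psi,H_\Lambda(t)\psi\rangle\ge\frac{c}{n\log n}\,\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
For a function $f$ on $\Lambda$, let $\mathcal E(f)=\sum_{vw}|f(v)-f(w)|^2$,
summed over bonds. The cosine eigenfunctions of the graph Laplacian have
modulus $O(n^{-1/2})$, and the reciprocals of its nonzero eigenvalues sum to
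$O(n\log n)$. By Cauchy--Schwarz,
\begin{equation}
|f(v)-f(w)|^2\le R\,\mathcal E(f)\quad\text{for all }v,w\in\Lambda,
\qquad R=C\log n\ge1 .
\label{eq:resistance}
\end{equation}
Put $\varepsilon=1/(2nR)$.

\emph{The gas.}
The particle number is conserved at $t=0$. With one particle, $H(0)$ is half
the graph Laplacian, so it is at least $\varepsilon$ on the orthogonal
complement of the constant functions.

With $N\ge2$ particles, decompose $\psi$ according to the occupied set $\eta$,
and put $f(\eta)=\|\psi_\eta\|$. For a set $\zeta$ of $N-1$ sites, define
$f_\zeta(v)=f(\zeta\cup\{v\})$ for $v\notin\zeta$, and $f_\zeta=0$ on $\zeta$.
Transport of a particle is isometric. So for a bond $b=vw$, the triangle
inequality in \eqref{eq:gas} gives
\[
\begin{aligned}
\langle\psi,h_b(0)\psi\rangle
&\ge\sum_{\eta\supset b}f(\eta)^2
 +\frac12\sum_{\zeta\cap b=\emptyset}\bigl(f_\zeta(v)-f_\zeta(w)\bigr)^2\\
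&=\frac12\sum_\zeta\bigl(f_\zeta(v)-f_\zeta(w)\bigr)^2 .
\end{aligned}
\]
Each $f_\zeta$ vanishes somewhere, so \eqref{eq:resistance} gives
$\frac12\mathcal E(f_\zeta)\ge\varepsilon\sum_vf_\zeta(v)^2$. Also
$\sum_\zeta\sum_vf_\zeta(v)^2=N\|\psi\|^2$. Altogether,
\begin{equation}
H(0)\ge\varepsilon\,\hat N(1-\Pi).
\label{eq:gas-bound}
\end{equation}

\emph{The perturbation.}
Let $D=h(t)-h(0)$. By \eqref{eq:explicit}, $\|D\|\le Ct$ and
$\|D|00\rangle\|\le Ct^2$. Hence
\[
D_b^2\le C\bigl(t^4+t^2(\occ_v+\occ_w)\bigr).
\]
Since $\|h_b(0)\psi\|^2\le2\|h_b(t)\psi\|^2+2\|D_b\psi\|^2$, summing over bonds
gives
\[
H(t)\ge\tfrac12H(0)-C\bigl(t^4n+t^2\hat N\bigr).
\]
On $\ker\Pi$ we have $\hat N\ge1$. By \eqref{eq:gas-bound}, the quadratic form
of the right side is at least $(\varepsilon/2-Ct^4n-Ct^2)\hat N$ there. This is
at least $\varepsilon/4$ when $t^2/\varepsilon$ is below a suitable constant,
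because $n\varepsilon\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}(iii)]
The lower bound is \eqref{eq:gas-bound}. The upper bound is the first excited
one-particle energy $1-\cos(\pi/L)$. Ground states on a rectangle with $n$
sites contain at most one particle, spread uniformly. So a zero-energy state
has $\langle\occ_v\rangle\le1/n$ for every $n$, and it is the empty state.
\end{proof}

\subsection{The lower bound on the gap}

We work in the one-species model. The next lemma controls the scales between
the range of Lemma~\ref{lem:small} and the range of \eqref{eq:bulk}.

\begin{lemma}\label{lem:uniform}
There is $\delta_0<1$, independent of $t\in(0,1]$, such that
$\delta(n_1,n_2,n_3)\le\delta_0$ whenever every $n_i$ is at least $n/8$, where
$n=n_1+n_2+n_3$.
\end{lemma}

\begin{proof}
By \eqref{eq:exact}, $Q_n$ is a positive multiple of $M_{t_n}^2$, where
\[
t_n^2=\frac{1-\lambda^n}{1+(d-1)\lambda^n}.
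\]
Put $\alpha_i=t_{n_i}/t_n$. Concavity gives
$1-\lambda^{n_i}\ge(1-\lambda^n)/8$, so $(8d)^{-1/2}\le\alpha_i\le1$.

With $A'=M_{\alpha_1}\otimes M_{\alpha_2}\otimes M_{\alpha_3}$ and $s=t_n$, the
subobjects of Lemma~\ref{lem:overlap} are
\[
E=A'\,\im(\Delta_s\otimes\id),\qquad F=A'\,\im(\id\otimes\Delta_s).
\]
These formulas make sense on the compact set
$(s,\alpha)\in[0,1]\times[(8d)^{-1/2},1]^3$, including $s=0$. Since
$\Delta_s^\dagger$ is a unital multiplication for every $s$, we have
$E\cap F=A'\,\im\bigl((\Delta_s\otimes\id)\Delta_s\bigr)$ throughout.

Thus $E$, $F$ and $E\cap F$ are images of continuous families of injections,
and their projectors are continuous. The norm $\|p_Ep_F-p_{E\cap F}\|$ is
continuous and less than $1$ at every point. Its maximum is therefore less
than $1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:transition}(ii) and (v)]
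We use Lemma~\ref{lem:recursion} with $n_0=2$.

\emph{Small scales.}
On each fixed rectangle the ground space has constant rank for $t\in[0,1]$.
By compactness, $g(x_0)\ge c$ uniformly in $t$.

In each charge sector, $\ker H(t)$ and $\Pi$ have the same rank. By the
min--max principle, Lemma~\ref{lem:small} therefore bounds the gap itself. It
applies to all $n\le x_1=c_2/\bigl(t^2\log(2/t)\bigr)$, for a small constant
$c_2$, and gives
\[
g\bigl(\max(x_0,x_1)\bigr)\ge c\,t^2 .
\]

\emph{Large scales.}
We have $\lambda\le e^{-t^2}$. By \eqref{eq:exact} and \eqref{eq:overlap}, the
hypothesis of \eqref{eq:bulk} holds with $\xi=16/t$ and with $C_0$ independent
of $t$. It remains to bound $g(C/t^2)$.

\emph{Intermediate scales.}
Apply \eqref{eq:recursion} with $k=1$ and with $\delta=\delta_0$ from
Lemma~\ref{lem:uniform}. Going from $\max(x_0,x_1)$ to $C/t^2$ takes at most
$C'+\log_{3/2}\log(2/t)$ steps, and each step costs a factor $(1-\delta_0)/2$.
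Hence
\[
\inf_xg(x)\ge\frac{c\,t^2}{\log^a(2/t)},\qquad
a=\log_{3/2}\frac{2}{1-\delta_0}.
\]
Lemma~\ref{lem:torus} transfers this bound to large tori. Sectors with
$\hat N_-\ge1$ have energy at least $t^2$, so the lower bounds in (ii) hold for
the full model.

\emph{The neutral sector.}
If $B_\pm$ are connected, then $\Hom(\One,S)$ and $\Hom(\One,B)$ are
one-dimensional. So the neutral ground state is unique for all $t$, and $\Pi$
has rank one in this sector. Put $n=L^2$. For $t^2\le c_1/(n\log n)$,
Lemma~\ref{lem:small} and the min--max principle give a gap of at least
$c/(n\log n)$. For larger $t$, the bound just proved gives at least
$c/(n\log^{a+1}n)$. Replacing $a$ by $a+1$ proves (v) and preserves (ii).
\end{proof}

\subsection{The upper bound on the gap}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:transition}(ii)]
Take the unit ground vector $\psi=J_n/\sqrt d$ in $\Hom(B,S^\Lambda)$. By
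\eqref{eq:average} and \eqref{eq:exact}, $\Tr(x*Q_k)=\Tr x$. So $\psi$ has the
same local expectation values as a mixture of the states \eqref{eq:vacua}. In
particular,
\[
\langle\occ_v\rangle=\rho,\qquad
\langle\occ_v\occ_w\rangle=\rho^2\quad(v\ne w).
\]

Let $f$ be real with $\sum_vf(v)=0$, and put $\Psi=\sum_vf(v)\occ_v\psi$. By
braid invariance, $\Psi$ is orthogonal to the ground space. Its norm is given
by $\|\Psi\|^2=\rho(1-\rho)\sum_vf(v)^2$.

For a bond $b=vw$, write $\psi=\psi_0+\psi_1+\psi_2$ according to the number of
particles on $b$. Since $h_b\psi=0$, we have
$h_b(\occ_v+\occ_w)\psi=h_b(\psi_2-\psi_0)$. Hence
\[
h_b\Psi=\frac{f(v)-f(w)}2\,h_b(\occ_v-\occ_w)\psi
+\frac{f(v)+f(w)}2\,h_b(\psi_2-\psi_0).
\]
Here $\|(\occ_v-\occ_w)\psi\|^2=2\rho(1-\rho)$ and $\|\psi_2\|=\rho\le dt^2$.
By \eqref{eq:explicit}, $\|h_b\psi_0\|\le\sqrt d\,t^2$. Finally,
$\rho(1-\rho)\ge t^2/d^2$. Therefore
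\[
\frac{\langle\Psi,H\Psi\rangle}{\|\Psi\|^2}
\le\frac{\mathcal E(f)}{\sum_vf(v)^2}+Ct^2 .
\]
The lowest nonconstant mode of the square gives \eqref{eq:gap-bounds}.

On a torus, take any ground vector $\psi$. Choose $f$ supported in the
interior of a square of side $O(1/t)$, with $\sum_vf(v)=0$ and
$\mathcal E(f)\le Ct^2\sum_vf(v)^2$. As the torus grows, every limit point of
the local states of $\psi$ is a zero-energy state. The same computation then
gives a gap of at most $Ct^2$ on all large tori.
\end{proof}

\subsection{Gauging}

\begin{proof}[Proof of Theorem~\ref{thm:gauging}]
Symmetric morphisms are closed under sums, composition, tensor products and
adjoints. The braiding of $S$ is symmetric as well. Indeed, $S$ crosses its own
image on the wall by $\iota(\sigma_{S,S}^{-1})$, and this half-braiding is the
reversed braiding of $\cZ$ \cite[Sections~3.1--3.2]{Wang}. Hence
$\iota(\sigma_{S,S})=q(\sigma_{S_K,S_K})$.

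\emph{(i)} It follows that $\iota(H_\Lambda)=q(H_{\Lambda,K})$, where
$H_{\Lambda,K}$ is the Hamiltonian built from $h_K$ in $\cZ$. The faithful
unitary functors $\iota$ and $q$ induce injective $*$-homomorphisms on
endomorphism algebras, so they preserve spectra. They also preserve and detect
conditions (a) and (b) of Definition~\ref{def:bose}.

\emph{(ii)} Let $B$ and $B'$ be the condensate algebras of the two models. They
are nonzero, and condensable by Theorem~\ref{thm:gap}. Their construction uses
only $u$, $h$ and the braiding, so it commutes with $\iota$ and $q$. This gives
an algebra isomorphism $\theta:q(B')\to\iota(B)$.

In the normalization \eqref{eq:frobenius}, $u_B^\dagger$ is the partial trace of
$\mu$, and $\mu^\dagger$ is determined by $\mu$ and the pairing
$u_B^\dagger\mu$. So $\theta$ also preserves the counit and the coproduct.
Equivalently, $\theta^\dagger$ is an algebra map. Then $\theta^\dagger\theta$
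is a positive algebra automorphism, and by functional calculus so is
$(\theta^\dagger\theta)^{-1/2}$.

Thus $\theta(\theta^\dagger\theta)^{-1/2}$ is a unitary algebra isomorphism. By
\cite[Theorem~3.4]{Wang}, it defines a compatible condensation $(B,\tau)$ with
$B_K\simeq B'$.

\emph{(iii)} For compatible data, $\mu$ and $u_B$ are symmetric, with gauged
versions the multiplication and unit of $B_K$. In particular the crossings
restrict to $B_\pm^0$ and together define a crossing of $S$. All terms of
\eqref{eq:path} are obtained from $\mu$, $u_B$ and the braiding by the
operations above and by taking range projectors. So they are symmetric, and
their gauged versions are the same expressions for $(B_\pm)_K$. The eigenvalues
agree as in (i).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} F.A.~Bais and J.K.~Slingerland, \emph{Condensate-induced transitions between topologically ordered phases}, Phys. Rev. B \textbf{79} (2009) 045316.
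\bibitem{Kong} L.~Kong, \emph{Anyon condensation and tensor categories}, Nucl. Phys. B \textbf{886} (2014) 436.
\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013) 135.
\bibitem{Wang} Y.~Wang, \emph{Anyon condensation compatible with generalized gauging}, arXiv preprint (November 2026).
\bibitem{JLZW} W.~Ji, R.~Lanzetta, Z.~Zhou and C.~Wang, \emph{Self-dual Higgs transitions: toric code and beyond}, arXiv preprint (2026).
\bibitem{BSS} F.J.~Burnell, S.H.~Simon and J.K.~Slingerland, \emph{Condensation of achiral simple currents in topological lattice models: Hamiltonian study of topological symmetry breaking}, Phys. Rev. B \textbf{84} (2011) 125434.
\bibitem{Schotte} A.~Schotte et al., \emph{Tensor-network approach to phase transitions in string-net models}, Phys. Rev. B \textbf{100} (2019) 245125.
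\bibitem{CGHP} J.~Christian, D.~Green, P.~Huston and D.~Penneys, \emph{A lattice model for condensation in Levin--Wen systems}, JHEP \textbf{09} (2023) 055.
\bibitem{CC} C.~Castelnovo and C.~Chamon, \emph{Quantum topological phase transition at the microscopic level}, Phys. Rev. B \textbf{77} (2008) 054433.
\bibitem{LSP} Y.-J.~Liu, K.~Shtengel and F.~Pollmann, \emph{Simulating two-dimensional topological quantum phase transitions on a digital quantum computer}, Phys. Rev. Research \textbf{6} (2024) 043256.
\bibitem{SKVZ} R.~Sahay, C.~von Keyserlingk, R.~Verresen and C.~Zhang, \emph{Enforced gaplessness from states with exponentially decaying correlations}, arXiv:2503.01977.
\bibitem{PE} I.~Peschel and V.J.~Emery, \emph{Calculation of spin correlations in two-dimensional Ising systems from one-dimensional kinetic models}, Z. Phys. B \textbf{43} (1981) 241.
\bibitem{KTM} J.~Kurmann, H.~Thomas and G.~M\"uller, \emph{Antiferromagnetic long-range order in the anisotropic quantum spin chain}, Physica A \textbf{112} (1982) 235.
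\bibitem{WKS} J.~Wouters, H.~Katsura and D.~Schuricht, \emph{Interrelations among frustration-free models via Witten's conjugation}, SciPost Phys. Core \textbf{4} (2021) 027.
\bibitem{WOVC} M.M.~Wolf, G.~Ortiz, F.~Verstraete and J.I.~Cirac, \emph{Quantum phase transitions in matrix product systems}, Phys. Rev. Lett. \textbf{97} (2006) 110403.
\bibitem{Uncle} C.~Fern\'andez-Gonz\'alez, N.~Schuch, M.M.~Wolf, J.I.~Cirac and D.~P\'erez-Garc\'ia, \emph{Frustration free gapless Hamiltonians for matrix product states}, Commun. Math. Phys. \textbf{333} (2015) 299.
\bibitem{BG} S.~Bravyi and D.~Gosset, \emph{Gapped and gapless phases of frustration-free spin-1/2 chains}, J. Math. Phys. \textbf{56} (2015) 061902.
\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.F.~Werner, \emph{Finitely correlated states on quantum spin chains}, Commun. Math. Phys. \textbf{144} (1992) 443.
\bibitem{Nach} B.~Nachtergaele, \emph{The spectral gap for some spin chains with discrete symmetry breaking}, Commun. Math. Phys. \textbf{175} (1996) 565.
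\bibitem{KL} M.J.~Kastoryano and A.~Lucia, \emph{Divide and conquer method for proving gaps of frustration free Hamiltonians}, J. Stat. Mech. (2018) 033105.
\bibitem{Knabe} S.~Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets}, J. Stat. Phys. \textbf{52} (1988) 627.
\bibitem{GT} L.~Gioia and R.~Thorngren, \emph{$W$ state is not the unique ground state of any local Hamiltonian}, arXiv:2310.10716.
\bibitem{GYZ} L.~Giorgetti, W.~Yuan and X.~Zhao, \emph{Separable algebras in multitensor $C^*$-categories are unitarizable}, AIMS Math. \textbf{9} (2024) 11320.
\bibitem{CGGH} S.~Carpi, T.~Gaudio, L.~Giorgetti and R.~Hillier, \emph{Haploid algebras in $C^*$-tensor categories and the Schellekens list}, Commun. Math. Phys. \textbf{402} (2023) 169.
\bibitem{JNPW} C.~Jones, P.~Naaijkens, D.~Penneys and D.~Wallick, \emph{Local topological order and boundary algebras}, arXiv:2307.12552.
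\bibitem{EH} B.~Eckmann and P.J.~Hilton, \emph{Group-like structures in general categories I}, Math. Ann. \textbf{145} (1962) 227.
\bibitem{FH} D.S.~Fisher and P.C.~Hohenberg, \emph{Dilute Bose gas in two dimensions}, Phys. Rev. B \textbf{37} (1988) 4936.
\bibitem{Kirillov} A.~Kirillov Jr., \emph{String-net model of Turaev--Viro invariants}, arXiv:1106.6033.
\bibitem{GM} D.~Gosset and E.~Mozgunov, \emph{Local gap threshold for frustration-free spin systems}, J. Math. Phys. \textbf{57} (2016) 091901.
\bibitem{HMT} I.~Hartarsky, F.~Martinelli and C.~Toninelli, \emph{Coalescing and branching simple symmetric exclusion process}, Ann. Appl. Probab. \textbf{32} (2022) 2841.
\bibitem{CST} K.~Coulembier, M.~Stroi\'nski and D.~Tubbenhauer, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.
\bibitem{KZ} L.~Kong and H.~Zheng, \emph{Semisimple and separable algebras in multi-fusion categories}, arXiv:1706.06904.
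\bibitem{AMS} A.~Ardizzoni, C.~Menini and D.~\c{S}tefan, \emph{Hochschild cohomology and ``smoothness'' in monoidal categories}, J. Pure Appl. Algebra \textbf{208} (2007) 297.
\end{thebibliography}

\end{document}
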